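\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{{\bf u}}
\newcommand{\kk}{\mathsf k}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title[A second critical mass]{A Second Critical Mass for Chemotaxis-fluid Systems in Dimension Two: Singularities of the Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Patlak--Keller--Segel--Navier--Stokes system with friction force in a smooth bounded planar domain, under the Navier slip condition. The cell density has critical mass $4\pi$. We prove that the fluid has a critical mass of its own, equal to $8\pi$ in every domain. If the mass is at most $8\pi$, the viscous dissipation stays finite even when the density blows up. For every larger mass there is a smooth solution, with the fluid initially at rest, whose viscous dissipation becomes infinite in finite time and whose velocity exceeds the self-similar rate.

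More precisely, for any mass and without symmetry, the dissipation is infinite exactly when the density forms a Dirac mass of more than the minimal weight. We also prove that the blow-up time and the final measure depend continuously on the data. The main step shows that a collapse cannot be undone by a flow of finite dissipation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a smooth bounded domain and let $\e_0>0$. This paper concerns the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+\bu\cdot\nb n=\Delta n-\nb\cdot(n\nb c),\qquad 0=\Delta c-c+n,&x\in\Om,\\
\bu_t+\bu\cdot\nb\bu+\nb P=\Delta\bu+\e_0n\nb c,\qquad\nb\cdot\bu=0,&x\in\Om,\\
\pd_{\boldsymbol\nu}n=\pd_{\boldsymbol\nu}c=0,\qquad\bu\cdot\boldsymbol\nu=0,\qquad(\mathbb S\bu\cdot\boldsymbol\nu)_{\boldsymbol\tau}=0,&x\in\pd\Om,\\
(n,\bu)(\cdot,0)=(n_0,\bu_0).
\end{array}\right.
\end{equation}
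Cells of density $n$ emit a signal $c$ and push, by friction, a fluid with velocity $\bu$, pressure $P$ and strain $\mathbb S\bu$. We call $(n_0,\bu_0)\in W^{2,4}(\Om)$ \emph{admissible} if $n_0>0$ on $\overline\Om$, $\nb\cdot\bu_0=0$ and the boundary conditions hold. We write $M=\int_\Om n_0$ for the conserved mass and $T$ for the lifespan of the classical solution.

Gong and He \cite{GH} introduced this coupling on $\R^2$ and proved global existence for $M<8\pi$. Lai, Wei and Zhou \cite{LWZ} reached $M=8\pi$. Kong, Lai and Wei \cite{KLW} posed \eqref{sys} in bounded domains, proved global existence for $M<4\pi$ and constructed stationary boundary spots. For buoyancy couplings, global existence in the classical mass ranges was recently obtained by Wang, Wei and Zhang \cite{WWZ} and by Du, Wang and Zhang \cite{DWZ}. These results say that the fluid does not make the cells collapse sooner. They leave open the converse question: \emph{can a collapse of the cells make the two-dimensional fluid singular?} Radial blow-up gives no information, because the force is then a gradient.

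Without fluid, blow-up produces Dirac masses \cite{SS}, with weights that are multiples of $8\pi$ in the interior and of $4\pi$ on the boundary; see \cite{Su1,Su2,CLW}. Suzuki \cite{Su2} also related collapses of minimal weight to boundedness of the free energy. Stable collapses of weight $8\pi$ are described in \cite{CGMN1}, where the blow-up time is shown to be continuous near these solutions. A collapse of weight $16\pi$ on $\R^2$ was predicted by Seki, Sugiyama and Vel\'azquez \cite{SSV} and constructed by Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN2}.

As in \cite{GH,KLW}, the free energy
$E=\int_\Om\big(n\log n-\frac12nc+\frac1{2\e_0}|\bu|^2\big)$ satisfies
\begin{equation}\label{energy}
E'=-\int_\Om n|\nb(\log n-c)|^2-\frac2{\e_0}\int_\Om|\mathbb S\bu|^2 .
\end{equation}
For $M>4\pi$ it is not bounded below, so \eqref{energy} does not keep $\bu$ in the energy class. Our main result decides when $\bu$ can leave it.

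\begin{theorem}\label{thm1}
Let $\Om$ and $\e_0>0$ be arbitrary.

(i) If the data are admissible, $M\le8\pi$ and $T<\infty$, then $\int_0^T\!\int_\Om|\nb\bu|^2<\infty$.

(ii) Let $M>8\pi$ and let $\bu_0$ be any admissible velocity, for instance $\bu_0=0$. There is a smooth admissible $n_0$ of mass $M$ such that $T<\infty$ and
\begin{equation}\label{sing}
\int_0^T\!\!\int_\Om|\nb\bu|^2=\infty,\qquad\limsup_{t\to T}\sqrt{T-t}\,\|\bu(t)\|_{L^\infty}=\infty .
\end{equation}
The density forms exactly one Dirac mass. It lies on $\pd\Om$ and has weight $8\pi$.
\end{theorem}

This follows from two results about all solutions. Put $m_*(x)=8\pi$ for $x\in\Om$ and $m_*(x)=4\pi$ for $x\in\pd\Om$.

\begin{theorem}\label{thm2}
Let the data be admissible and $T<\infty$. As $t\to T$, $n(t)$ converges weakly to a measure
\[
n(T)=n_{\rm reg}\,dx+\sum_ik_i\,m_*(x_i)\,\delta_{x_i},
\]
where $n_{\rm reg}\in L^1$ has a positive lower bound, the sum is finite and nonempty, the $x_i\in\overline\Om$ are distinct, and the $k_i$ are positive integers.

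(i) If all collapses are simple, that is, all $k_i=1$, then $E$ is bounded and $\bu\in L^2(0,T;H^1)$.

(ii) If some $k_i\ge2$, then $\bu$ cannot be written as $\bu'+\bu''$ with $\bu'\in L^2(0,T;H^1)$ and $\sup_t\sqrt{T-t}\,\|\bu''(t)\|_{L^\infty}<\infty$. In particular \eqref{sing} holds and $E(t)\to-\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
The lifespan $T\in(0,\infty]$ is a continuous function of the admissible data. Where $T<\infty$, the measure $n(T)$ is a weakly continuous function of the data.
\end{theorem}

\begin{remark}
~
\begin{itemize}
\item To our knowledge, Theorem \ref{thm1}(ii) is the first example in which chemotaxis drives a planar Navier--Stokes flow out of the energy class. The data are found by a connectedness argument, and we do not claim that they are generic.
\item By Proposition \ref{apriori}, very negative energy forces $T<\infty$, as in Winkler's criterion \cite{Wi} for radial solutions in higher dimensions. So Theorem \ref{thm1}(i) is not vacuous for any $M\in(4\pi,8\pi]$.
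\item We treat only the elliptic signal equation, the case $\iota=0$ of \cite{KLW}. We do not decide whether the kinetic energy stays bounded.
\end{itemize}
\end{remark}

The proofs have the following main ingredients.
\begin{itemize}
\item A drift in $L^2_tH^1_x$ is critical, and its first-order effect on the second moment of a small spot is too large for the usual virial argument. We localize the Lyapunov functional of Blanchet, Carlen and Carrillo \cite{BCC} by minimizing it over sub-densities of $n$. Its dissipation is a Gagliardo--Nirenberg deficit, and the stability theory of \cite{CF,Ng} makes the effect of the drift quadratic.
\item A monotone average of the rearrangement of $n$ removes diffuse mass at the parabolic scale, whatever the velocity. It is a variant of a functional in \cite{WWZ}.
\item Colliding spots exert point forces on the fluid. By the Stokes paradox, a bounded planar flow with finite dissipation cannot balance them.
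\item We join data that collapse in the interior to data that collapse on the boundary. The idea of finding a degenerate singularity between two ordinary ones goes back to work on the semilinear heat equation \cite{HV}.
\end{itemize}

Sections \ref{s2} and \ref{s3} contain preliminaries and estimates at a fixed time. Section \ref{s4} proves the main estimate. Section \ref{s5} derives bounds up to time $T$ and the form of $n(T)$. Sections \ref{s6} and \ref{s7} prove the two alternatives of Theorem \ref{thm2}, and Section \ref{s8} proves Theorems \ref{thm3} and \ref{thm1}.

We fix a number $\Lambda$ that bounds $M$, $1/\min n_0$, $E(0)$ and $\|\bu_0\|_{L^2}$ from above, and work on $[0,T_1)$, where $T_1=\min(T,\Lambda)$. Constants, including those in $\ls$, depend only on $\Om,\e_0,\Lambda$ and on indicated parameters. In Sections \ref{s6} and \ref{s7} they may depend on the solution.

\section{Preliminaries}\label{s2}

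Set
\[
S=1+\int_\Om n\log(1+n),\qquad\D=1+\int_\Om n|\nb(\log n-c)|^2+\|\bu\|_{H^1}^2 .
\]
The contraction argument of \cite[Appendix A]{KLW} gives local existence, uniqueness and continuous dependence on compact subintervals of $[0,T)$. If $T<\infty$, then $S$ is unbounded. Indeed, a bound on $S$ bounds $\|n\|_{L^\infty}$ through estimates in which $\bu$ does not appear \cite[Section 3.2]{KLW}, and a planar Navier--Stokes flow with bounded force stays regular.

If $\boldsymbol\beta$ is a rigid motion tangent to $\pd\Om$, then $\int\bu\cdot\boldsymbol\beta$ is conserved. Hence \eqref{energy} and Korn's inequality give
\begin{equation}\label{diss}
E(0)-E(t)\ls\int_0^t\D\ls t+E(0)-E(t).
\end{equation}
Also $c$ is bounded in $W^{1,3/2}$ and in each $L^p$, $p<\infty$.

A positive background survives for finite times; compare \cite{CS} in the absence of fluid.

\begin{lemma}\label{lower}
We have $n\gs1$ on $\Om\times[0,T_1)$.
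\end{lemma}
\begin{proof}
The function $w=1/n$ satisfies $w_t+(\bu+\nb c)\cdot\nb w-\Delta w\le cw$, and $\nb\cdot(\bu+\nb c)\le c$. Therefore, for $p\ge2$,
\[
\frac d{dt}\int w^p+2\int|\nb w^{p/2}|^2\le(p+1)\|c\|_{L^2}\|w^{p/2}\|_{L^4}^2 .
\]
Gronwall's lemma for $p=2$ and the Moser--Alikakos iteration bound $w$.
\end{proof}

\subsection{Conformal charts}
Let $\Sigma$ be the closed surface obtained by gluing two copies of $\Om$ along $\pd\Om$. Extend $n,c$ evenly and $\bu$ by reflection. A boundary atom of $n$ has twice its weight on $\Sigma$, so simple collapses have weight $8\pi$ everywhere on $\Sigma$.

Cover $\Sigma$ by the images of $B_{1/4}$ under finitely many conformal charts defined on $B_3$. At the boundary, these are conformal maps of a half-disc, extended by reflection. In a chart the area element is $a\,dx$, with $a$ positive and Lipschitz. Balls are taken in these charts; transition maps are bi-Lipschitz and change only unimportant constants.

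Write $N=an$, $\alpha=1/a$ and $N(G)=\int_GN$. Let $U$ be $a$ times the coordinate expression of $\bu$, so that $\nb\cdot U=0$. For a density $g$ on $\R^2$, let $c_g$ be its Newtonian potential. We abbreviate $c_N=c_{N1_{B_3}}$ and put $J=\nb N-N\nb c_N$. Since $-\Delta c=N-ac$, the gradient of $c-c_N$ is bounded on $B_2$. Thus, on $B_2$,
\begin{equation}\label{chart}
N_t=\nb\cdot(\alpha J-\alpha NU+N{\bf e}_0),\qquad|{\bf e}_0|\ls1,\qquad\int\frac{|J|^2}N+\|U\|_{H^1}^2\ls\D .
\end{equation}
For a Lipschitz field $X$ supported in $B_2$, symmetrization as in \cite{SS} gives
\begin{equation}\label{vir}
\begin{gathered}
\int J\cdot X=-\int N\,\nb\cdot X+\frac1{4\pi}\iint\kk_X(x,z)N(x)N(z),\\
\kk_X(x,z)=\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}.
\end{gathered}
\end{equation}

\subsection{Inequalities}
The Green function of $1-\Delta$ on $\Sigma$ is $\mathsf G=-\frac1{2\pi}\log{\rm dist}+O(1)$. Young's inequality $xy\le x\log(1+x)+e^y$ and Trudinger's inequality yield
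\begin{equation}\label{young}
\|c\|_{L^\infty}\ls S,\qquad-E\ls S,\qquad\int n|{\bf v}|^2\ls S\|{\bf v}\|_{H^1}^2 .
\end{equation}
Young's inequality also gives $\eta_1>0$ with the following property. If $0\le g\le n$ has mass at most $\eta_1$ in every ball of radius $r$, then
\begin{equation}\label{small}
\iint\mathsf G\,gg\le\int g\log(1+g)+C_r .
\end{equation}
By \eqref{young} and the equation for $n$,
\begin{equation}\label{move}
\Big|\frac d{dt}\int_\Sigma\varphi n\Big|\ls{\rm Lip}(\varphi)\sqrt{S\D}.
\end{equation}

We use the sharp inequality of del Pino and Dolbeault \cite{DD} on $\R^2$,
\begin{equation}\label{gns}
\pi\|f\|_6^6\le\|\nb f\|_2^2\|f\|_4^4,
\end{equation}
and the following case of \cite[Theorem 1.1]{Ng}, which refines \cite{CF}. Let $v=(1+|x|^2)^{-1/2}$, $f\ge0$, $\|f\|_6=\|v\|_6$ and $2\|\nb f\|_2^2=\|f\|_4^4$. If $d=\pi^{-1/2}\|\nb f\|_2\|f\|_4^2-\|f\|_6^3$ is small, then, after a translation of $v$,
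\begin{equation}\label{stab}
\|\nb f-\nb v\|_2^2+\|f^2-v^2\|_2^2\le Cd .
\end{equation}

\section{Estimates at a Fixed Time}\label{s3}

\begin{lemma}\label{gap}
For each $\eta\in(0,1)$ there is $\theta\in(0,1)$ such that, for $R\le\theta\D^{-1/2}$,
\[
N(B_R(x))\le8\pi+\eta,\qquad N(B_{\theta R}(x))>\eta\ \Longrightarrow\ N(B_R(x))\ge8\pi-\eta .
\]
\end{lemma}
\begin{proof}
Take $x=0$ and fix a large $K$. If $\theta$ is small, each of the intervals $[\theta R,R]$ and $[R,R/\sqrt\theta]$ contains a $\rho$ with $N(B_{K\rho}\setminus B_\rho)\le1/K$. Use \eqref{vir} with $X=x\chi(x/\rho)$, where $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. The kernel is bounded, equals $1$ on $B_\rho\times B_\rho$, and is $O(1/K)$ if one point lies outside $B_{K\rho}$. So $m=N(B_\rho)$ satisfies $|m(m-8\pi)|\ls1/K+\sqrt\theta$. Hence $m$ is within $\eta$ of $0$ or of $8\pi$.
\end{proof}

The next lemma uses the argument of Brezis and Merle \cite{BM}.

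\begin{lemma}\label{harnack}
Let $0<\kappa\le1/2$ and let $G$ be $B_R(x_0)$ or $B_R(x_0)\setminus B_{R'}(x_0)$ with $\kappa R\le R'\le R/2$. Suppose that $N(B_{\kappa R}(x))\le1$ for all $x\in G$. If $G'\subset G$ and $|G'|\ge\kappa|G|$, then
\[
\Big(\fint_GN^4\Big)^{1/4}\ls_\kappa\D+\fint_{G'}N .
\]
If also $R^2\D\le1$ and $N\le l$ on $G'$, then $\int_G(N-C_\kappa l)_+\ls_\kappa R^2\int_G|J|^2/N$.
\end{lemma}
\begin{proof}
Scale to $R=1$. Subtracting a constant from $c_N$, we obtain a function
\[
\tilde c(x)=\frac1{2\pi}\int\log_+\frac\kappa{2|x-z|}\,N(z)\,dz+O_\kappa(1)\quad\text{on }G .
\]
It is bounded below, and $\|e^{\tilde c}\|_{L^8(G)}\ls1$ by Jensen's inequality. The function $w=\sqrt Ne^{-\tilde c/2}$ satisfies $w^2\ls N$ and $|\nb w|^2\ls|J|^2/N$. The first claim follows from $\|N\|_4\le\|w\|_{16}^2\|e^{\tilde c}\|_8$ and the Poincar\'e--Sobolev inequality.

If $R^2\D\le1$, the first claim on the discs $B_{\kappa/2}(x)$, $x\in G$, shows that $\tilde c$ is bounded. Now apply Poincar\'e's inequality to $(w-C\sqrt l)_+$, which vanishes on $G'$.
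\end{proof}

\begin{lemma}\label{hardy}
There is a small $\eta_0>0$ with the following property. For balls centered at $0$ with $4R\le r\le1$, put
\[
m=N(B_R),\quad{\bf p}=\int_{B_R}xN,\quad I=\int_{B_R}|x|^2N,\quad H=\int_{B_r\setminus B_R}\frac N{|x|^2}.
\]
If $m\ge7\pi$, $N(B_r\setminus B_R)\le\eta_0$ and $I\le\eta_0R^2$, then
\[
\frac{m(m-8\pi)}{4\pi}+R^2H\ls\sqrt{I\D}+R^2(\D+r^{-2})+\frac{|{\bf p}|^2}{R^2}.
\]
\end{lemma}
\begin{proof}
In \eqref{vir} take $X=\beta(x)x$ with $\beta=\min(1,R^2/|x|^2)\chi(4x/r)$. The left side is $O(\sqrt\D\,(I+R^4H)^{1/2})$. We have $\nb\cdot X=2\cdot1_{B_R}+O(R^2/r^2)$, and $\kk_X=1$ on $B_R\times B_R$.

If $|x|,|z|>R$, then $|\kk_X|\ls R^2(|x|^{-1}|z|^{-1}+r^{-2})$. These pairs contribute $O(R^2(\eta_0H+r^{-2}))$. If $|x|<R<|z|$, then $1-\beta(z)\ls|x-z|/|z|$, so in complex notation
\[
\kk_X=\beta(z)+(1-\beta(z))\,{\rm Re}\frac x{x-z}=\beta(z)-(1-\beta(z))\,{\rm Re}\frac xz+O\Big(\frac{|x|^2}{|z|^2}\Big).
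\]
The mixed pairs therefore contribute at least
\[
\frac m{2\pi}R^2(H-Cr^{-2})-C|{\bf p}|(\sqrt H+r^{-1})-CI(H+r^{-2}).
\]
Since $m/2\pi>3$, Young's inequality gives the claim.
\end{proof}

\begin{lemma}\label{conc}
There is $c_0>0$ such that, if $S$ is large, $\ell_0=e^{-c_0S}$ and $\D\le1/\ell_0$, then $N(B_{\ell_0}(x_0))\ge8\pi-\ell_0$ for some $x_0\in B_{1/2}$ in some chart.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\int n^{3/2}\ge\ell_0^{-10}$ if $c_0$ is small. Put $f=N^{1/4}$. Some ball of radius $\ell_0^2$, centered at $x_0$, has $\int f^6\gs\ell_0^{-6}$. Choose $R\in[\ell_0^2,C\ell_0^2]$ with $N(B_{3R}\setminus B_{R/2})\le1$. Lemma \ref{harnack} gives $\int_{B_{2R}\setminus B_R}f^6\ls1/R$.

Let $\chi$ be a cutoff between $B_R$ and $B_{2R}$, and let $Y=\|\nb(\chi f)\|_2$. Then
\[
\int\frac JN\cdot\nb(\chi^2f^2)=8Y^2-8\int f\nb\chi\cdot\nb(\chi f)-\int\chi^2f^6 .
\]
The left side is $O(Y\sqrt\D)$ because $N\gs1$. Hence
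\[
8Y^2\le\int(\chi f)^6+C(Y\ell_0^{-1}+\ell_0^{-2}).
\]
By \eqref{gns}, $\int(\chi f)^6\le N(B_{2R})Y^2/\pi$. In particular $Y\gs\ell_0^{-3}$, and so $N(B_{2R})\ge8\pi-C\ell_0^2$.
\end{proof}

Let $n^*$ be the decreasing rearrangement of $n$ on $(0,|\Om|)$, and let $\mm(s)=\int_0^sn^*$.

\begin{lemma}\label{decomp}
Let $\eta>0$ be small. Suppose that $z=s(\D+n^*(s))$ is sufficiently small, depending on $\eta$. Then there are $k\ge0$ disjoint balls $B^i\subset\Sigma$ of radius $R=C_0\sqrt s$ such that
\[
8\pi-\eta\le N(B^i)\le8\pi+C_\eta z^{1-\eta},\qquad\int_{\Sigma\setminus\bigcup B^i}(n-C_\eta n^*(s))_+\le C_\eta s\D .
\]
In particular $2\mm(s)\le8\pi k+C_\eta z^{1-\eta}$.
\end{lemma}
\begin{proof}
Choose $C_0$ so that $n\le n^*(s)$ on at least half of any disc of radius $R/4$ or $R$. Let $\theta$ be as in Lemma \ref{gap}, and put $r=\theta\D^{-1/2}\gg R$. Consider the points $x$ with $N(B_{\theta\eta R}(x))>\eta$. They satisfy $N(B_{\eta R}(x))\ge8\pi-\eta$ and $N(B_r(x))\le8\pi+\eta$. So they form $k$ clusters of diameter $O(\eta R)$ at mutual distance $\gs r$.

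For each cluster take a smallest ball $B_{\rho_0}(x_i)$ of mass $7\pi$ among those centered within $3R$ of it. Then $\rho_0\le\eta R$, and $x_i$ is within $O(\eta R)$ of the cluster. Let $B^i=B_R(x_i)$. Cover the complement of these balls by discs of radius $R/4$ that avoid the clusters and have bounded overlap. The second part of Lemma \ref{harnack} gives the integral estimate.

It remains to bound $N(B^i)$ from above. Scale to $x_i=0$ and $R=1$. By the minimality of $\rho_0$ and Lemma \ref{gap}, the ball of radius $\kappa(\rho_0+|x|)$ about $x\in B_2$ has mass at most $1$, where $\kappa=\kappa(\eta)$. By Lemma \ref{harnack}, the $L^4$ mean of $N$ on the ball of half that radius is $\ls(\rho_0+|x|)^{-2}$. Since $N(B_2)\le8\pi+\eta$, we can subtract a constant from $c_N$ to get
\[
-C\le\tilde c(x)\le(4+\eta)\log\frac1{\rho_0+|x|}+C\quad\text{on }B_1 .
\]
As before, $w=\sqrt Ne^{-\tilde c/2}$ satisfies $\|w\|_{L^p(B_1)}^2\ls_pz$ for all finite $p$. Hence the dyadic annulus of radius $\rho\ge\rho_0$ has mass $\ls z\rho^{-2-2\eta}$, and the same bound with $\rho=\rho_0$ holds for $B_{\rho_0}$. Therefore
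\[
|{\bf p}|^2\ls I\ls\sum_{\rho\ \rm dyadic}\rho^2\min(1,z\rho^{-2-2\eta})\ls z^{1-\eta}.
\]
Lemma \ref{hardy} completes the proof.
\end{proof}

\section{A Collapse Cannot Rebound}\label{s4}

\begin{proposition}\label{key}
There are $\eta_*,r_*,C_*>0$ with the following property. Let $[t_0,t_1]\subset[0,T_1)$, $x_0\in B_{1/2}$ and $r\le r_*$. Suppose that
\begin{equation}\label{iso}
N(B_r(x_0))\ge8\pi-\eta_*,\qquad N(B_{4r}(x_0))\le8\pi+\eta_*\qquad\text{on }[t_0,t_1].
\end{equation}
Let $\Gamma\ge\exp(C_*\int_{t_0}^{t_1}\D)$ and $0<\ell_0\le r^{10\Gamma}$. If $N(B_{\ell_0}(x_0))\ge8\pi-\ell_0$ at time $t_0$, then
\[
t_1-t_0\le2\Gamma\ell_0^{1/(2\Gamma)} .
\]
\end{proposition}

We choose $\eta_*$ small, then a large constant $K$, and then $r_*$ small. In this section $\ls$ does not depend on $K$, and $o(1)$ refers to $r_*\to0$ with $K$ fixed.

\subsection{The localized functional}
For $0<\ell\le r^{10}$ put
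\[
L=\log(1/\ell),\qquad A=K\ell^2L,\qquad\mu=\ell L^{1/4}.
\]
For $\xi\in\overline{B_{2r}(x_0)}$ and $\rho\in[0,1/4]$, write $y=x-\xi$ and $b=|y|^2-\rho^2$. Define
\[
q=\min(N,\ell^2/b_+^2)\ \text{ for }|y|<1,\qquad q=\ell^2/b^2\ \text{ for }|y|\ge1,\qquad\psi=\frac\ell{\sqrt q}-b .
\]
The function $\psi\ge0$ is Lipschitz and is supported in $\{b\le C\ell\}$, because $N\gs1$. We have $q=N$ wherever $\psi>0$ or $|y|\le\rho$. On all of $\R^2$,
\begin{equation}\label{qpsi}
q\nb\psi=-\ell\nb\sqrt q-2qy .
\end{equation}
Set
\[
\cL=(8\pi+\mu)\rho^2+\int_{|y|<1}\big(bq-2\ell\sqrt q\big),\qquad F(t,\ell)=\min_\xi\max_\rho\cL .
\]
At each point, $q$ minimizes $bq-2\ell\sqrt q$ over $[0,N]$. It follows that $\cL$ is $C^1$ and strictly concave in $\rho^2$, with
\[
\pd_{\rho^2}\cL=8\pi+\mu-\int_{|y|<1}q,\qquad\nb_\xi\cL=-2\int qy,\qquad\pd_t\cL=-\int\psi N_t .
\]

\begin{lemma}\label{touch}
Suppose that \eqref{iso} holds, $F(t,\ell)=A$ and $(\xi,\rho)$ is optimal. Then
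\[
\pd_t\cL\le-c\mu+C_K(\ell+\ell^2L^2\D),\qquad-CK\ell L\le\pd_\ell(\cL-A)\le-K\ell L,
\]
with a constant $c>0$.
\end{lemma}

\begin{proof}
Balls without a stated center are centered at $y=0$.

\smallskip\noindent\emph{Step 1. The optimal parameters.}
Since $\cL\le0$ at $\rho=0$, we have $\rho>0$ and hence $\int_{B_1}q\le8\pi+\mu$. Thus $\int_{B_1}(|y|^2q-2\ell\sqrt q)\le A$. The inequality
\[
2\ell\sqrt q\le\tfrac12(|y|^2+\ell^2)q+\frac{2\ell^2}{|y|^2+\ell^2}
\]
gives $\int_{B_1}|y|^2q\le3A$ and $\ell\int_{B_1}\sqrt q\ls A$. As $q=N\gs1$ on $B_\rho$, we get $\rho^4\ls A$. So $\rho$ is an interior maximum, $\int_{B_1}q=8\pi+\mu$ and $\int_{B_1}|y|^2q\ge A$.

The ball $B_{r/2}$ has mass at least $7\pi$. By \eqref{iso}, $\xi$ is therefore an interior minimum. The region $2\rho<|y|<1$ contributes only $O(\ell^2L)$ to the second moment of $q$. In summary,
\begin{equation}\label{param}
\begin{gathered}
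m:=\int_{\R^2}q=8\pi+\mu+O(\ell^2),\qquad\int qy=0,\\
\frac A2\le\int_{B_{2\rho}}|y|^2q\le\int_{B_1}|y|^2q\le3A,\qquad A\ls\rho^2\ls\sqrt A .
\end{gathered}
\end{equation}
The second claim of the lemma now follows from
\[
\pd_\ell(\cL-A)=\rho^2\pd_\ell\mu-2\int_{B_1}\sqrt q-K\ell(2L-1).
\]

\smallskip\noindent\emph{Step 2. The nearest spot.}
Put $f=q^{1/4}$. There are $y_1\in\R^2$ and $\la\approx\|\nb f\|_2^{-2}$ such that, with
\[
W=\frac m\pi\frac{\la^2}{(\la^2+|y-y_1|^2)^2},\qquad\e^2=\la\Big(\frac m\pi\|\nb f\|_2^2-\|f\|_6^6\Big),
\]
we have
\begin{equation}\label{near}
\|\sqrt q-\sqrt W\|_2+\sqrt\la\,\|\nb f-\nb W^{1/4}\|_2\ls\e\ls1,\qquad\la+|y_1|\ls\sqrt A .
\end{equation}
If the relative deficit in \eqref{gns} is small, the first bound is \eqref{stab} after rescaling; adjusting the mass of $W$ to $m$ costs $O(\e)$. Otherwise it is trivial, with $y_1=0$. For the second bound, $q$ has mass at least $7\pi$ in $B_{\sqrt A}$. Hence $\la^{-1}\gs\int q^{3/2}\gs A^{-1/2}$, and for small $\e$ the function $W$ has mass at least $1$ in that ball.

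The good term will be $\G=\ell\e^2/\la$. We claim that
\begin{equation}\label{good}
\e\gs\frac{\la+\ell}\rho,\qquad\frac{\ell^2}{\rho^2}\ls K^{-1/4}\G,\qquad\frac{\mu\ell}\la\le K^{-1/4}\mu+o(1)\G .
\end{equation}
Suppose first that $\la\ge K^{1/4}\ell$. For $|y|\ge C\rho$ we have $\sqrt W\approx\la/|y|^2$ and $\sqrt q\le\frac12\sqrt W$. So $\e\gs\la/\rho$, and \eqref{good} follows. If $\la<K^{1/4}\ell$, then $|\int_{B_{2\rho}}qy|\ls\ell^2/\rho$ and \eqref{param} give
\[
\frac A4\le\int_{B_{2\rho}}|y-y_1|^2q\ls\la^2\log\frac1\la+\rho^2\e^2\ls\frac A{\sqrt K}+\rho^2\e^2 .
\]
Thus $\e^2\gs A/\rho^2\gs\sqrt A\gg\mu$, and \eqref{good} follows again.

The ball $\{|y-y_1|<\la/\e\}$ lies in $B_{C\rho}$. Comparing the second moments of $W$ and $q$ on it by \eqref{near} gives the first of the bounds
\begin{equation}\label{lam}
\la^2\log(1/\e)\ls A,\qquad\la\le C_K\ell+o(1)\G .
\end{equation}
The second follows from the first if $\e\le\ell^{1/4}$. Otherwise $\G\gs\ell^{3/2}/\sqrt A\gg\la$.

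\smallskip\noindent\emph{Step 3. The main identity.}
Let $\alpha_0=\alpha(\xi+y_1)$ and ${\bf e}=(\alpha-\alpha_0)J/N+{\bf e}_0$. Let $V=\chi\alpha U$, where $\chi$ is a fixed cutoff in the chart that equals $1$ on the support of $\psi$. By \eqref{chart},
\begin{equation}\label{split}
\pd_t\cL=\alpha_0\int\nb\psi\cdot J-\int q\nb\psi\cdot V+\int q\nb\psi\cdot{\bf e}.
\end{equation}
Write $\si=N-q$, with $N$ extended by zero outside the chart. Where $\psi>0$ we have $J=\nb q-q\nb c_N$. Using \eqref{qpsi} and integrating by parts over $\R^2$,
\begin{align}
\int\nb\psi\cdot J&=-8\ell\|\nb f\|_2^2+4m+\ell\|f\|_6^6-\frac{m^2}{2\pi}+\mathcal T\notag\\
&=-\G+(m-8\pi)\Big(\frac\ell\pi\|\nb f\|_2^2-\frac m{2\pi}\Big)+\mathcal T\le-\frac34\G-3\mu+\mathcal T,\label{main}
\end{align}
by \eqref{good}. Here $\mathcal T=\ell\int\sqrt q\,\si+2\int qy\cdot\nb c_\si$.

\smallskip\noindent\emph{Step 4. The surrounding cells.}
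Put $\D_*=\D+r^{-2}$. For $R=2^j\rho\le r/2$, $j\ge0$, let $h(R)$ be the $L^4$ mean of $N$ on $\{R/2<|y|<2R\}$. We claim that
\begin{equation}\label{sumh}
\mathcal H:=r^{-2}+\sum_Rh(R)\ls L\D_*+\frac{\ell^2}{\rho^4}+\frac{\sqrt{A\D}}{\rho^2}.
\end{equation}
By \eqref{iso} and \eqref{param}, $\si(B_{2r})\le2\eta_*$. Let $\rho/2\le|z|\le r$, and suppose that $N(B_{|z|/2}(z))\ge8\pi-\eta_*$. Then the part of $q$ outside this ball has mass at most $4\eta_*$ and first moment $O(\sqrt{\eta_*}\rho)$. This contradicts $\int qy=0$. By Lemma \ref{gap}, the ball of radius $\kappa\min(|z|,\D^{-1/2})$ about $z$ therefore has mass at most $1$, for a fixed $\kappa$. Lemma \ref{harnack} on such balls gives $h(R)\ls\D+R^{-2}$.

Fix a constant $X_0\ge2$ such that $R_0=X_0\rho$ satisfies $6A\le\eta_0R_0^2$. There are $O(L)$ scales $R$, and those with $8X_0R\ge\D_*^{-1/2}$ have $h(R)\ls\D_*$. For any other scale, Lemma \ref{harnack} on $\{R/2<|y|<2X_0R\}$ gives
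\[
h(R)\ls\D+\int_{X_0R<|y|<2X_0R}\frac N{|y|^2}.
\]
If such scales exist, apply Lemma \ref{hardy} with radii $R_0$ and $r$. With $\varsigma=\si(B_{R_0})\in[0,2\eta_*]$, we have
\[
N(B_{R_0})\ge8\pi+\varsigma-C\frac{\ell^2}{\rho^2},\qquad I\le3A+R_0^2\varsigma,\qquad|{\bf p}|\ls R_0\Big(\varsigma+\frac{\ell^2}{\rho^2}\Big).
\]
The hypotheses of that lemma hold, and it gives
\[
\varsigma+R_0^2H\ls\frac{\ell^2}{\rho^2}+\sqrt{A\D}+R_0\sqrt{\varsigma\D}+R_0^2\D_*+\varsigma^2 .
\]
Absorbing the terms with $\varsigma$ proves \eqref{sumh}.

Next we show that $|\mathcal T|\ls A\mathcal H$. Let $\si_1=\si1_{B_{r/2}}$, which vanishes on $B_\rho$, and let $\si_2=\si-\si_1$. Summing over the annuli gives
\[
|\nb c_{\si_1}(y)-\nb c_{\si_1}(0)|\ls\min(|y|,1)\mathcal H,\qquad\ell\int\sqrt q\,\si_1\ls\ell\sqrt A\,\mathcal H .
\]
Since $\int qy=0$, the contribution of $\si_1$ is $O(A\mathcal H)$. For $|z|\ge r/2$, in complex notation,
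\[
\ell\sqrt q(z)+\Big|\int\frac{q\,y}{y-z}\,dy\Big|=\ell\sqrt q(z)+\Big|\int\frac{q\,y^2}{z(y-z)}\,dy\Big|\ls\frac A{r^2}.
\]
This bounds the contribution of $\si_2$. Finally, $A\sqrt{A\D}/\rho^2\le KAL\D+A\ell^2/\rho^4$. Using $A\ls\rho^2$, $\ell\le r^{10}$ and \eqref{good}, we obtain
\begin{equation}\label{tidal}
|\mathcal T|\le CK^{-1/4}\G+C_K(\ell+\ell^2L^2\D).
\end{equation}

\smallskip\noindent\emph{Step 5. The fluid.}
Let $\bar V=m^{-1}\int WV$. By \eqref{qpsi} and $\int qy=0$,
\[
-\int q\nb\psi\cdot V=-\ell\int\sqrt q\,\nb\cdot V+2\int W(y-y_1)\cdot V+2\int(q-W)\,y\cdot(V-\bar V).
\]
The field $W(y-y_1)$ is a constant multiple of $\la\nb\sqrt W$, and $\nb\cdot V=U\cdot\nb(\chi\alpha)$ is $O(\sqrt\D)$ in $L^{20}$. On the support of $V$, the $L^{20/19}$ norms of $\ell\sqrt q$ and $\la\sqrt W$ are $O(\ell^{9/5})$. So the first two terms are $O(\ell+\ell^2\D)$.

For the last term put $w=|y||q-W|$ and $r_j=2^jC\sqrt A/\e$, where $C$ is chosen so that $r_0\ge2(\la+|y_1|)$. Note that $r_0<1$ by \eqref{good}. Let $Z_0=B_{r_0}$ and $Z_j=B_{r_j}\setminus B_{r_{j-1}}$. Then
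\begin{equation}\label{w}
\|w\|_{L^1(Z_j)}\ls A/r_j,\qquad\|w\|_{L^{3/2}(Z_j)}\ls r_j\la^{-2/3}.
\end{equation}
For $j\ge1$ the first bound follows from \eqref{param}. For $j=0$ it follows from \eqref{near} and the Cauchy--Schwarz inequality, since $\int_{Z_0}|y|^2(q+W)\ls A$ by \eqref{lam}. The second bound follows from \eqref{gns}.

The measure $W\,dy$ is a multiple of the area of the round sphere in stereographic coordinates. Trudinger's inequality on the sphere gives $\|V-\bar V\|_{L^p(W)}\ls\sqrt{p\D}$. Also $W\gs\la^2/r_j^4$ on $Z_j$. Use H\"older's inequality on $Z_j$ with exponent $p_j=3+\log(r_j/\la)$, and interpolate in \eqref{w}. This yields
\[
\int w|V-\bar V|\ls\sum_j\frac A{r_j}\Big(\frac{r_j}\la\Big)^{10/p_j}\sqrt{p_j\D}\ls\e\sqrt{Ap_0\D}=\Big(\G\,\frac{\la p_0}\ell\,A\D\Big)^{1/2}.
\]
Since $\e\gs\ell$, \eqref{lam} gives $\la p_0\ls\sqrt{AL}=\sqrt K\ell L$. Consequently
\begin{equation}\label{fluid}
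\Big|\int q\nb\psi\cdot V\Big|\le\frac{\alpha_0}8\G+C_K(\ell+\ell^2L^2\D).
\end{equation}

\smallskip\noindent\emph{Step 6. The geometry.}
On $\Pi=\{\psi>0\}$ we have $|y|\ls A^{1/4}$, $|{\bf e}|\ls1+|y-y_1||J|/N$ and $q|\nb\psi|\le2q|y|+2\ell f|\nb f|$. We estimate the four products.

By \eqref{w}, $m|y_1|\le\int w\ls\e\sqrt A$. Hence
\[
\int q|y|\ls\la+\e\sqrt A\ls\la+\sqrt{\ell\G}.
\]
By \eqref{near},
\[
\ell\int_\Pi f|\nb f|\ls\frac{\ell\e}{\sqrt\la}+\ell\int_\Pi\frac{\sqrt W+|\sqrt q-\sqrt W|}{\la+|y-y_1|}\ls\ell+\sqrt{\ell\G}.
\]
By \eqref{chart} and \eqref{param},
\[
\int_\Pi|y||y-y_1||J|\ls A^{3/4}\sqrt\D\le AL\D+\ell .
\]
Finally, $\|fJ/N\|_2\ls\sqrt\D$ because $N\gs1$, so
\begin{align*}
\ell\int_\Pi|y-y_1||\nb f|\frac{f|J|}N&\ls\ell\sqrt\D\Big(\sqrt{\la\log(1/\la)}+\frac{A^{1/4}\e}{\sqrt\la}\Big)\\
&\ls\ell+\ell^2L^2\D+\sqrt{\G A\D}.
\end{align*}
By \eqref{lam}, the last term of \eqref{split} therefore obeys the bound in \eqref{fluid}. Adding \eqref{main}, \eqref{tidal} and \eqref{fluid} proves the lemma.
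\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $C_*=C_K$, and let $\ell(t)$ solve
\[
\ell'=C_*\ell L\D-1/L,\qquad\ell(t_0)=\ell_0,
\]
for as long as it is positive. Then $L'\ge-C_*L\D$, so $\ell\le\ell_0^{1/\Gamma}\le r^{10}$.

At time $t_0$ take $\xi=x_0$. Choose $0\le\tilde q\le N$ of mass $8\pi+\mu$, with as much as possible in $B_{\ell_0}$. The rest has mass at most $2\mu$ and fits in $\{|y|^2\ls\mu\}$ by Lemma \ref{lower}. For every $\rho$,
\[
\cL\le(8\pi+\mu)\rho^2+\int b\tilde q=\int|y|^2\tilde q\ls\mu^2 .
\]
So $F<A$ initially. Whenever $F(t,\ell(t))=A$, freeze an optimal $\xi$. The maximizing $\rho$ is unique, so Lemma \ref{touch} bounds the upper right derivative of $F-A$ by $-c\mu+C_K'\ell<0$. Hence $F\le A$ persists.

Since $N$ is bounded on $[t_0,t_1]$, the choice $\rho^2=\ell$ gives $F\ge8\pi\ell-C_N\ell^2L$. This exceeds $A$ for small $\ell$. Thus $\ell$ does not reach zero on $[t_0,t_1]$.

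Put $p(t)=(2\Gamma)^{-1}\exp(C_*\int_{t_0}^t\D)\le1/2$. Then
\[
(\ell^p)'=-\frac{p\,\ell^{p-1}}L\le-\frac1{2\Gamma}.
\]
As $\ell^p$ starts at $\ell_0^{1/(2\Gamma)}$ and stays positive, the proposition follows.\qed

\section{Estimates up to the Blow-up Time}\label{s5}

\subsection{Entropy and dissipation}
\begin{lemma}\label{entropy}
Let $[t_0,t_1]\subset[0,T_1)$ and $\int_{t_0}^{t_1}\D\le1$. Then $S\ls\log Z$ on $[t_0,t_1)$, where $Z(t)=2+\D(t)+(t_1-t)^{-1}$. In particular, the mean of $S$ on this interval is $\ls\log(2/(t_1-t_0))$.
\end{lemma}
\begin{proof}
Let $\Gamma=e^{C_*}$ and let $C_1$ be large. Suppose that the compact set $\{S\ge C_1\log Z\}\subset[t_0,t_1)$ is not empty. Let $S$ attain its maximum $S_*\ge C_1\log2$ on this set at $t_*$. Put $\ell_0=e^{-c_0S_*}$ and $r=\ell_0^{1/(10\Gamma)}$. For large $C_1$, the radius $r$ is small and $Z(t_*)\le1/r$. Lemmas \ref{conc} and \ref{gap} give a point $x_0$ with
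\[
N(B_{\ell_0}(x_0))\ge8\pi-\ell_0,\qquad N(B_{5r}(x_0))\le8\pi+\eta_*/2\qquad\text{at time }t_* .
\]
Let $\tau=4\Gamma r^5$, so that $2\tau<t_1-t_*$. On $[t_*,t_*+\tau]$ we have $S\le S_*+C_1\log Z$. By Jensen's inequality, the integral of $S$ over this interval is $\ls\tau S_*^2$. Hence $\int\sqrt{S\D}\ls\sqrt\tau S_*\ll r$, and \eqref{move} shows that \eqref{iso} holds there. Proposition \ref{key} gives $\tau\le2\Gamma r^5$, a contradiction. The last claim follows from Jensen's inequality.
\end{proof}

\begin{proposition}\label{apriori}
There is $c_1>0$ such that, for $t<T_1$,
\begin{equation}\label{life}
T_1-t\ls\exp\Big(c_1\min(E(0),0)-c_1\int_0^t\D\Big).
\end{equation}
For every interval $I\subset[0,T_1)$ of length $\tau\le1$,
\begin{equation}\label{holder}
\int_IS\ls\tau\log(2/\tau),\qquad\int_I\sqrt{S\D}\ls\tau^{1/3}.
\end{equation}
\end{proposition}
\begin{proof}
Split $[0,T_1)$ into consecutive intervals, indexed by $k\ge0$, on each of which $\int\D=1$. The last one, if there is one, may carry less. On the $k$th interval, \eqref{diss} and \eqref{young} give $k-\min(E(0),0)\ls S$. By Lemma \ref{entropy}, its length is $\ls\exp(c_1\min(E(0),0)-c_1k)$. Summation gives \eqref{life}.

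These intervals cut $I$ into pieces of lengths $l_k\le\min(\tau,Ce^{-c_1k})$, with $\sum l_k=\tau$. The two integrals in \eqref{holder} are bounded by constant multiples of $\sum l_k\log(2/l_k)$ and $\sum(l_k\log(2/l_k))^{1/2}$. The stated bounds follow; in the first sum, treat $l_k\ge\tau^3$ and $l_k<\tau^3$ separately.
\end{proof}

\subsection{The final measure}
Assume now that $T<\infty$, and take $\Lambda>T$. By \eqref{move} and \eqref{holder}, the weak limit $n(T)$ exists, and
\begin{equation}\label{w1}
\Big|\int\varphi\,n(t)-\int\varphi\,n(t')\Big|\ls{\rm Lip}(\varphi)\,|t-t'|^{1/3},\qquad t,t'\in[0,T].
\end{equation}

Let $s_0=|\Om|/2$, and let $\gamma>0$ satisfy ${\rm Per}(G;\Om)^2\ge\gamma|G|$ for $|G|\le s_0$. The standard symmetrization argument (\cite{DN}; see also \cite[Section 4]{WWZ}) gives
\begin{equation}\label{sym}
\mm_t\le\gamma s\,\mm_{ss}+M\mm_s\qquad\text{for a.e. }s<s_0,\ t<T .
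\end{equation}
Indeed, integrate the equation over $\{n>l\}$, a set of measure $s$. The velocity drops out. The chemotactic term is $l\int_{\{n>l\}}(n-c)\le Ml$. The diffusion term is at most $\gamma s\,\pd_sn^*$, by the coarea formula and the isoperimetric inequality.

Let $\beta=(M+1)/\gamma$, and let $\varpi_\tau$ be the probability density on $(0,\infty)$ proportional to $s^{\beta-1}e^{-s/(\gamma\tau)}$. It satisfies $-\tau\pd_\tau\varpi=\pd_s(s\varpi)=(\beta-s/(\gamma\tau))\varpi$. Integrate \eqref{sym} against it by parts. The boundary terms at $s_0$ are bounded, so for a suitable $C$,
\begin{equation}\label{mono}
\Theta(t):=\int_0^{s_0}\mm\,\varpi_{T-t}\,ds+C(T-t)\quad\text{satisfies}\quad\Theta'\le-\int_0^{s_0}n^*\varpi_{T-t}\,ds .
\end{equation}
The same holds with $T+\tau^2$ in place of $T$, and this changes the value at time $T-\tau$ by $O(\tau)$. Comparing times $T-\tau$ and $T$ for the modified functional gives
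\begin{equation}\label{final}
n(T)(G)\le\Theta(T-\tau)+C\tau\qquad\text{for relatively open }G\subset\overline\Om\text{ with }|G|\ls\tau^3 .
\end{equation}

For large $j$ put $\tau_j=2^{-j}$, $I_j=[T-\tau_j,T-\tau_{j+1}]$ and
\[
d_j=\int_{I_j}\D,\qquad\vartheta_j=\Theta(T-\tau_j)-\Theta(T-),\qquad b_j=\vartheta_j-\vartheta_{j+1}\ge0 .
\]
By \eqref{life} and \eqref{mono},
\begin{equation}\label{sums}
\sum_{j\le l}d_j\ls l,\qquad\sum_jb_j<\infty .
\end{equation}
Since $n^*$ decreases, $n^*(\omega\tau_j,t)\ls\omega^{-\beta}|\Theta'(t)|$ for a.e. $t\in I_j$ and all $\omega\in(0,1]$. So we can choose $t_j\in I_j$ such that, at time $t_j$ and for all such $\omega$,
\begin{equation}\label{tj}
S\ls j,\qquad\tau_j\D\ls d_j,\qquad\tau_jn^*(\omega\tau_j)\ls\omega^{-\beta}b_j .
\end{equation}
By the concavity of $\mm$,
\begin{equation}\label{theta}
\Theta(t_j)\le\mm(\omega\tau_j,t_j)+C\omega^{-\beta}b_j+C\tau_j .
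\end{equation}

\begin{lemma}\label{quant}
On $\Sigma$, the singular part of $n(T)$ is $8\pi\sum_{i=1}^k\delta_{x_i}$, with $k\ge1$ and possibly repeated points. Moreover $2\Theta(T-)=8\pi k$.
\end{lemma}
\begin{proof}
By \eqref{sums}, along a subsequence $d_j$ is bounded and $b_j\to0$. Apply Lemma \ref{decomp} at time $t_j$ with $s=\omega\tau_j$. Let $j\to\infty$, then $\omega\to0$, then $\eta\to0$, and take a diagonal subsequence. We get $k$ disjoint balls whose masses tend to $8\pi$, whose radii tend to zero and whose centers converge to points $x_i$. Hence $n(T)\ge8\pi\sum\delta_{x_i}$ on $\Sigma$. Also $2\Theta(T-)\le8\pi k$ by \eqref{theta}.

By \eqref{final}, the singular part of $n(T)$ on $\Sigma$ has mass at most $2\Theta(T-)$. So equality holds throughout. If $k=0$, then \eqref{small} applies to $n(t)$ for all $t$ near $T$, with one radius. Together with $E\le E(0)$ this bounds $S$, which is impossible.
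\end{proof}

Lemmas \ref{quant} and \ref{lower} prove the first assertion of Theorem \ref{thm2}.

\section{Finite Dissipation: Simple Collapse Case}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Here the points $x_1,\dots,x_k\in\Sigma$ of Lemma \ref{quant} are distinct. Put $Q_l=1+\sum_{j\le l}\vartheta_j$. We first show that
\begin{equation}\label{dQ}
\sum_{j<l}d_j\ls Q_l .
\end{equation}
By \eqref{diss}, it is enough to prove $-E(t_l)\ls Q_l$.

Let $g(\rho)$ be the mass of $n_{\rm reg}$ in $\bigcup B_\rho(x_i)$. By \eqref{final} and Lemma \ref{quant}, $g(4^{-j})\ls\vartheta_j+\tau_j$. Let $\rho_l=\tau_l^{1/6}$. At time $t_l$, write $n=\sum q_i+\si$ on $\Sigma$, where $q_i$ is the multiple of $n1_{B_{\rho_l}(x_i)}$ with mass $\min(8\pi,N(B_{\rho_l}(x_i)))$. By \eqref{w1},
\[
\si(B_\rho(x_i))\ls g(2\rho)+\tau_l^{1/6}\qquad\text{for small }\rho\ge\rho_l .
\]
Moreover, for large $l$, $\si$ has mass at most $\eta_1$ in all balls of some fixed radius.

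Let $\mathcal F(q)=\int q\log q-\frac12\iint\mathsf G\,qq$. Then $\mathcal F(\si)\ge-C$ by \eqref{small}. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that
\[
\int q\log q+\frac2m\iint q(x)q(z)\log|x-z|\ge-C(m),\qquad m=\int q .
\]
It gives $\mathcal F(q_i)\ge-C$, because $q_i$ has mass at most $8\pi$. The interactions between different $q_i$ are bounded. The potential of $q_i$ is $\ls1+|\log{\rm dist}(x,x_i)|$ outside $B_{2\rho_l}(x_i)$. Inside, it is $\ls S\ls l$ by \eqref{young} and \eqref{tj}. Since $q\log q$ is superadditive,
\[
-E(t_l)\ls1+\sum_i\iint\mathsf G\,q_i\si\ls1+\sum_{j\le l}g(2^{-j})\ls Q_l .
\]
This proves \eqref{dQ}.

Next apply Lemma \ref{decomp} at time $t_j$ with $s=\omega\tau_j$. For large $j$ it produces at most $k$ balls, since $n(t_j)\rightharpoonup n(T)$ and each atom has weight $8\pi$. With \eqref{tj} and \eqref{theta}, this gives
\begin{equation}\label{rec}
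\vartheta_{j+1}\ls_\eta(\omega d_j+\omega^{-\beta}b_j)^{1-\eta}+\tau_j,\qquad0<\omega\le1 .
\end{equation}
When the bracket is not small, \eqref{rec} is trivial.

As $\vartheta_j$ decreases, $Q_{2l}\ls Q_l$ and $\sum_{j\ge l}b_j=\vartheta_l\ls Q_l/l$. By \eqref{dQ}, some $j\in[l,2l)$ has $d_j\ls Q_l/l$ and $b_j\ls Q_l/l^2$. Put $\beta'=1/(\beta+1)$, take $\omega=l^{-\beta'}$ in \eqref{rec}, and fix $\eta$ small. Then $\vartheta_{2l}\ls Q_l\,l^{-1-\beta'/2}$, and so
\[
Q_{4l}\le Q_{2l}+2l\vartheta_{2l}\le(1+Cl^{-\beta'/2})Q_{2l}.
\]
Iterating over powers of two shows that $Q_l$ is bounded. By \eqref{dQ}, $\int_0^T\D<\infty$, and \eqref{diss} bounds $E$.
\end{proof}

\section{Infinite Dissipation: Multiple Collapse Case}\label{s7}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $n(T)$ have an atom of weight $8\pi k$ on $\Sigma$, with $k\ge2$. Translate and dilate a chart so that the atom is at $0$ and $a(0)=1$. Suppose that $\bu=\bu'+\bu''$ as in the statement.

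\smallskip\noindent\emph{Step 1. Choice of scales.}
Let $e_j=\int_{I_j}\|\bu'\|_{H^1}^2$ and $p_j=\sum_{i\ge j}2^{(j-i)/2}\sqrt{ie_i}$. Then $\sum p_j^2/j\ls\sum e_j<\infty$. So the mean of $p_j^2$ over $l\le j<2l$ tends to zero. By \eqref{sums}, there is a subsequence with $p_j\to0$ and $d_j\ls1$. By \eqref{young} and \eqref{holder},
\[
\int_{T-\tau_j}^T\int n|\bu'|\ls p_j\sqrt{\tau_j}.
\]

\smallskip\noindent\emph{Step 2. The rescaled density.}
Let $N_j(y,t)=\tau_jN(\sqrt{\tau_j}\,y,T+\tau_jt)$ for $t\in[-1,0]$. Test \eqref{chart} with $\varphi\in C_c^2(\R^2)$ in the variable $y$, and use \eqref{vir}. The terms containing $(\alpha-1)J$ and ${\bf e}_0$ have time integral $O_\varphi(\tau_j^{1/3})$, by \eqref{holder}. Therefore
\[
\Big|\frac d{dt}\int\varphi N_j\Big|\ls\|\nb^2\varphi\|_\infty+|t|^{-1/2}\|\nb\varphi\|_\infty+o(1),
\]
where $o(1)\to0$ in $L^1(-1,0)$. A subsequence converges vaguely, for every $t$, to a continuous family of measures $\mathfrak n(t)$ that obeys the same bound without $o(1)$. We have $\mathfrak n(0)=8\pi k\delta_0$. Taking $\varphi=\chi(y/R)$ and $R\to\infty$ shows that each $\mathfrak n(t)$ has mass $8\pi k$.

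Recall that $d_j\ls1$ and $\sum b_j<\infty$. By Fatou's lemma, for a.e. $t\in(-1,-1/2)$ there is a further subsequence along which $\tau_j\D$ is bounded and $\tau_j|\Theta'|\to0$ at time $T+\tau_jt$. Then $\tau_jn^*(\omega\tau_j)\to0$ for every $\omega>0$. Lemma \ref{decomp}, with $\omega\to0$ and then $\eta\to0$, gives
\[
\mathfrak n(t)=8\pi\sum_{i=1}^k\delta_{y_i(t)} .
\]
The points are distinct by Lemma \ref{gap}. By continuity, this representation holds with distinct continuous $y_i$ on some interval $I\subset(-1,-1/2)$. Test functions that are linear near $y_i$ show that the $y_i$ are locally Lipschitz there.

\smallskip\noindent\emph{Step 3. The Stokes paradox.}
Take radial logarithmic cutoffs $\chi_\kappa$, equal to $1$ near $0$ and supported in $B_\kappa$, with
\[
\|\nb\chi_\kappa\|_2+\big\||y|\nb^2\chi_\kappa\big\|_2\to0\qquad\text{as }\kappa\to0 .
\]
Let $\zeta\in C_c^\infty(I)$ have integral $1$, and let $l_i(t)$ be the linear function with $\nb^\perp l_i=y_i(t)$. Set
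\[
\Psi=\zeta(t)\sum_i(\chi_\kappa l_i)(y-y_i(t)),\qquad X=\nb^\perp\Psi .
\]
If the atom lies on $\pd\Om$, the configuration is symmetric under reflection and $\Psi$ is odd. In either case, $\Psi$ pulls back to the stream function of a solenoidal field on $\Om$ that is tangent to $\pd\Om$. We test the momentum equation with this field. The pressure and the boundary terms vanish.

Up to a factor $1/2$ in the boundary case, the rescaled force term is
\[
\e_0\iint\alpha N_j\nb c_{N_j}\cdot X+o(1).
\]
The Lipschitz norm of $(\alpha-1)X$ tends to zero. For small $\kappa$, the kernel $\kk_X$ vanishes near $(y_i,y_i)$ and equals $\zeta$ at $(y_i,y_{i'})$ for $i\ne i'$. It is bounded and tends to zero at infinity. So the force term converges to
\[
-\frac{\e_0}{4\pi}\int_I\iint\kk_X\,d\mathfrak n\,d\mathfrak n\,dt=-16\pi\e_0k(k-1).
\]

Now consider the rescaled velocity $\sqrt{\tau_j}\,\bu$ on $I$. Its gradient is bounded in space-time $L^2$, since $d_j\ls1$. The part coming from $\bu''$ is bounded. The part coming from $\bu'$ has squared local $L^2$ norm $\ls je_j\le p_j^2\to0$, because
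$\int_{B_\rho}|{\bf v}|^2\ls\rho^2\log(1/\rho)\|{\bf v}\|_{H^1}^2$. Letting $j\to\infty$ in the weak formulation therefore gives
\[
\e_0k(k-1)\ls\|X_t\|_{L^1(\R^2\times I)}+\|\nb X\|_{L^1(\R^2\times I)}+\|\nb X\|_{L^2(\R^2\times I)},
\]
with a constant independent of $\kappa$. The right side tends to zero as $\kappa\to0$, since the $y_i$ are Lipschitz on the support of $\zeta$. This contradicts $k\ge2$.

Taking $\bu''=0$ or $\bu'=0$ gives \eqref{sing}; here $\|\bu\|_{H^1}\ls\|\nb\bu\|_2$ because $\bu\cdot\boldsymbol\nu=0$. Finally, $E\to-\infty$ by \eqref{diss}.
\end{proof}

\section{Continuity of the Blow-up Time and Existence of Singular Flows}\label{s8}

\subsection{Proof of Theorem \ref{thm3}}
Consider a sequence of data converging to admissible data with lifespan $T$, and let $T^{(i)}$ be their lifespans. The local theory gives $\liminf T^{(i)}\ge T$. Suppose that $T<\infty$ and that, along a subsequence, $T^{(i)}\ge T+2\tau$ for some $\tau\in(0,1)$. We are free to decrease $\tau$. Take a common $\Lambda>T+2$.

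By \eqref{life}, the integrals $\int_0^{T+\tau}\D^{(i)}$ are bounded. Hence $\int_0^T\D<\infty$ for the limit solution. By Theorem \ref{thm2}, $n(T)$ has an atom of weight exactly $8\pi$ at some $x_0\in\Sigma$.

Choose $r\le r_*$ such that $n(T)$ has mass at most $8\pi+\eta_*/2$ in $B_{5r}(x_0)$. Decrease $\tau$ until $\tau^{1/3}\ll\eta_*r$. By \eqref{w1} and convergence at time $T-\tau$, the approximating solutions satisfy \eqref{iso} on $[T-\tau,T+\tau]$ for large $i$. Let $\Gamma$ be a common bound for $\exp(C_*\int_0^{T+\tau}\D^{(i)})$.

Choose $\ell_0\le r^{10\Gamma}$ with $2\Gamma\ell_0^{1/(2\Gamma)}<\tau$. Then choose $t_0\in(T-\tau,T)$ at which the limit solution has $N(B_{\ell_0}(x_0))>8\pi-\ell_0$. The approximating solutions satisfy the same inequality for large $i$. This contradicts Proposition \ref{key} on $[t_0,T+\tau]$.

Thus $T^{(i)}\to T$. The convergence of the final measures follows from \eqref{w1}.\qed

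\subsection{Proof of Theorem \ref{thm1}}
(i) A collapse with $k_i\ge2$ has weight at least $8\pi$ in $\overline\Om$. Since $n_{\rm reg}>0$, this requires $M>8\pi$. So Theorem \ref{thm2}(i) applies.

(ii) Fix $m_0$ with $8\pi<m_0<\min(M,11\pi)$. Take a continuous path $(x(s),m(s))\in\overline\Om\times[6\pi,m_0]$, $s\in[0,1]$, as follows. First $x$ moves from an interior point to a boundary point, with $m=m_0$. Then $x$ stays there while $m$ decreases to $6\pi$.

Let $\phi_{h,s}$ be the restriction to $\Om$ of a standard bump of radius $h$ centered at $x(s)$, normalized to have mass $1$. Put
\[
n_0^s=m(s)\phi_{h,s}+\frac{M-m(s)}{|\Om|}.
\]
Its entropy is at most $2m\log(1/h)+C$. On the support of the bump, the Neumann Green function is at least $\frac1{2\pi}\log(1/h)-C$. It is at least $\frac1\pi\log(1/h)-C$ if $x(s)\in\pd\Om$. On the two parts of the path, respectively,
\[
E(0)\le\Big(2m-\frac{m^2}{4\pi}\Big)\log\frac1h+C,\qquad E(0)\le\Big(2m-\frac{m^2}{2\pi}\Big)\log\frac1h+C .
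\]
Both bounds tend to $-\infty$ as $h\to0$, uniformly in $s$. We apply the Neumann heat flow for a very short time. This makes the data admissible and preserves these properties.

One $\Lambda$ serves for all $s$ and all small $h$. By \eqref{life}, the lifespans $T_s$ tend to zero uniformly as $h\to0$. By \eqref{w1}, the final measures $n^s(T_s)$ are then uniformly weakly close to $m(s)\delta_{x(s)}+(M-m(s))/|\Om|$. Every atom has weight at least $4\pi$. Hence, for a fixed small $h$:
\begin{itemize}
\item for all $s$, the total weight of the atoms is less than $12\pi$;
\item for $s=0$, all atoms lie in $\Om$;
\item for $s=1$, the total weight is less than $8\pi$, so the only atom lies on $\pd\Om$.
\end{itemize}
Let $\mathcal A$ be the set of $s$ for which $n^s(T_s)$ has an atom of weight at least $8\pi$. Let $\mathcal B$ be the set for which it has a boundary atom of weight at least $4\pi$. By Theorem \ref{thm2}, these sets cover $[0,1]$. By Theorem \ref{thm3}, they are closed. Since $0\in\mathcal A$ and $1\in\mathcal B$, they have a common point.

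At that point the two atoms coincide, because the total weight is less than $12\pi$. So there is a single atom, on $\pd\Om$, of weight $8\pi=2m_*$. Theorem \ref{thm2}(ii) gives \eqref{sing}.\qed

\end{document}
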